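# Capped splitting — a *provably convergent* boundary value solver for supersymmetric models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectrum generators such as FlexibleSUSY connect low-scale and high-scale couplings by an iteration that need not converge and cannot tell whether its answer is unique. A replacement is described for the gauge and Yukawa sector of a generic supersymmetric model with full flavour structure. Under explicit inequalities it converges from every initial guess at a known rate. It then returns the only solution in a prescribed region, or shows that there is none. At one loop, if the two groups of couplings share only unflavoured fields, the inequalities restrict the low-scale group alone. At two loops they are verified for a region of the NMSSM. An exact example shows convergence where the standard iteration is unstable.

---

The parameters of a supersymmetric model are seldom known at a single scale. Experiment fixes the gauge couplings and the quark and lepton Yukawa matrices at low energy, while a theory of unification prescribes other couplings far above. A spectrum generator (SG) must therefore solve a boundary value problem (BVP), made of renormalization group equations (RGEs) and boundary conditions (BCs) at both ends. A parameter scan normally discards a point when the solver fails, and keeps the first solution when it succeeds. Neither step is safe without a theorem behind it.

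Several solvers are available. FlexibleSUSY [1] builds an SG for a user-defined model and runs the couplings up and down, resetting the BCs on each visit. Its second version [2] treats the dimensionful parameters semi-analytically, but keeps this two-scale iteration for the dimensionless ones. A shooting solver was added later [3]. The iteration is known to miss solutions [4–6], and shooting from random starting points cannot certify that all have been found [5]. Non-uniqueness was recently studied for general RGEs, with a statistical test to detect it [7].

The solver below supplies a guarantee for the gauge and Yukawa couplings. To my knowledge it is the first for supersymmetric RGEs with BCs at two scales. There is an earlier convergence proof by Auberson and Moultaka [8], for one-loop, flavour-diagonal Yukawa couplings that are all given at the same scale. Four known ideas are used here: the one-loop anomalous dimension as a moment map [9], Kempf–Ness convexity [10], monotonicity for forward–backward equations [11], and forward–backward splitting [12]. The new ingredient is an inequality, (11) below, which shows that the two-scale problem is monotone.

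The input is a model together with its BCs. The chiral superfields are grouped into species $i$. Each has $n_i$ flavours of an irreducible representation, of dimension $d_i$, of the gauge and global symmetry group. Different species are inequivalent. The cubic superpotential has one term $\frac16Y_a^{pqr}\Phi_p\Phi_q\Phi_r$ for each coupled triple of species, and $N_{ia}$ counts how often $i$ occurs in $a$.

All matrices on field space will commute with the symmetry, so they have one block $\xi_i$ per species. An invertible matrix acts on all three indices of $Y$, and $\xi\cdot Y$ denotes the infinitesimal action. The inner products are $\langle\xi,\chi\rangle=\mathrm{Tr}\,\xi^\dagger\chi$ and $\langle Y,\tilde Y\rangle=\sum (Y^{pqr})^*\tilde Y^{pqr}/96\pi^2$, both summed over all components. With $t=\ln(Q/Q_0)\in[0,T]$, the RGEs read

$$Y_a'=\gamma\cdot Y_a,\qquad \gamma=\sum_{a\ \rm active}\mu(Y_a)+r,\qquad \langle\xi,\mu(Y)\rangle=\langle Y,\xi\cdot Y\rangle\quad(\xi=\xi^\dagger).\tag{1}$$

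Here $\mu\ge0$ is the one-loop Yukawa anomalous dimension. The Hermitian remainder $r$ holds the gauge terms and all higher loops. To allow towers of effective theories, a term may be inactive below a fixed threshold. Put $\nu_{ia}=N_{ia}/\sqrt{d_i}$ and $A_{ab}=2\nu_a\cdot\nu_b$. The operator norm of $\xi_i$ is at most $|\xi_i|/\sqrt{d_i}$, so

$$|\xi\cdot Y_a|\le|Y_a|\sum_i\nu_{ia}|\xi_i|,\qquad |\mu_i(Y_a)|\le\nu_{ia}|Y_a|^2.\tag{2}$$

The terms fall into two sectors, $\sigma=\rm lo,hi$, with non-zero values $Y_a^{\rm BC}$ prescribed at $t_{\rm lo}=0$ or $t_{\rm hi}=T$. A species is *shared* if it occurs in both sectors, and a superscript "sh" denotes restriction to such species. Shared species are taken to have one flavour. This holds in the NMSSM and its $U(1)$ extensions, where the singlet couplings reach the quarks and leptons through $H_u$ and $H_d$. In any other model it can be arranged by giving each sector its own copy of a flavoured shared species. The other sector's contribution to that copy is then moved into $r$.

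The user also chooses a region, through bounded *caps* $c_a(t)\ge0$ that vanish where $a$ is inactive. A trajectory *respects the caps* if $|Y_a|^2\le c_a$ wherever $a$ is active. Define

$$y_a=\min\Big\{1,\frac{\sqrt{c_a}}{|Y_a|}\Big\}Y_a,\qquad m_\sigma=\sum_{a\in\sigma}\mu(y_a),\qquad \rho_\sigma=\lambda_{\max}\Big(2\sum_{a\in\sigma}\nu_a\nu_a^{\sf T}\int_0^Tc_a\,dt\Big).\tag{3}$$

The $\rho_\sigma$ of a trajectory is obtained by taking $c_a=|Y_a|^2$ on the active range. For the top quark alone, $\rho_{\rm lo}=12\int y_t^2\,dt/16\pi^2$. For $T=30$, the condition $\rho_{\rm lo}<2$ then allows a root mean square $y_t$ of up to $0.93$.

Write the remainder as $r=\mathcal R[y]$, where the functional $\mathcal R$ includes the integration of the gauge RGEs. Its size is measured by two numbers, using the norm $\|f\|^2=\sum_i\big(\int_0^T|f_i|\,dt\big)^2$. The first is a Lipschitz constant $\varepsilon$, such that under the caps

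$$|\tilde y_a-y_a|\le z|\nu_a|\sqrt{c_a}\ \text{ for all }a,t\quad\Longrightarrow\quad\|\mathcal R[\tilde y]-\mathcal R[y]\|\le\varepsilon z.$$

The second is a bound $R$ on $\int{\rm osc}(r_i)\,dt$ for all $i$ and all values $r$ of $\mathcal R$. Here osc is the largest minus the smallest eigenvalue. Any integrable Hermitian $r$ obeying this bound is called *admissible*. Set

$$G=R+\max_{n_i>1}\sum_a\frac{N_{ia}}{d_i}\int c_a\,dt,\qquad \eta=\frac{RG}{1-RG},\qquad \theta_{\rm lo}=1-(\tfrac12+\eta)\rho_{\rm lo},\qquad\theta_{\rm hi}=1-\eta\rho_{\rm hi},$$

$$K=(1+G)(1+\eta)^2\Big(1+\frac{\rho_{\rm lo}}{\theta_{\rm lo}}+\frac{\rho_{\rm hi}}{\theta_{\rm hi}}\Big).\tag{4}$$

Finally, let $\ell(t)>0$ be a bounded function that dominates the eigenvalues of $2\sum_{a\in\sigma}c_a(t)\,\nu_a^{\rm sh}\nu_a^{\rm sh\,\sf T}$ in both sectors, and put $\Lambda=\int_0^T\ell\,dt$.

The unknowns of the solver are two real functions per shared species, $p_{\rm lo}(t)$ and $p_{\rm hi}(t)$. They are the logarithms of the wave-function factors that each sector receives from the other. The solver operates as follows: (i) choose any bounded $p_\sigma$ and any admissible $r$; (ii) run the low sector up and the high sector down, by

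$$Y_a=e^{p_\sigma}V_\sigma Y_a^{\rm BC},\qquad V_\sigma'=(m_\sigma+r)V_\sigma,\qquad V_\sigma(t_\sigma)=1;\tag{5}$$

(iii) with $\bar\sigma$ the opposite sector, replace $p$ by the solution $P$ of

$$P_\sigma-\frac{2\theta_\sigma}{\ell}P_{\bar\sigma}'=p_\sigma-\frac{2\theta_\sigma}{\ell}m_\sigma^{\rm sh},\qquad P_\sigma(t_\sigma)=0;\tag{6}$$

(iv) repeat (ii) and (iii) until they converge, which is the inner loop; (v) replace $r$ by $\mathcal R[y]$ and return to (ii), which is the outer loop.

The linear system (6) has constant coefficients in the variable $\int\ell\,dt$, so it is solved by quadrature. In (5), $m_\sigma$ is bounded and locally Lipschitz in $V_\sigma$, uniformly in $p_\sigma$. Each run therefore exists on all of $[0,T]$, and no iterate meets a Yukawa Landau pole.

**Theorem 1** (any loop order). *Suppose $RG<1$ and $\theta_{\rm lo},\theta_{\rm hi}>0$. For all boundary values, the inner loop is a contraction with factor*

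$$q=\big(1+\pi^2\theta_{\rm lo}\theta_{\rm hi}/\Lambda^2\big)^{-1/2}.$$

*If $K\varepsilon<1$, the outer loop is a contraction with factor $K\varepsilon$. If its limit respects the caps, it is the only solution of the BVP that does so. Otherwise no solution respects them.*

At one loop, and without duplicated species, $r$ is a known function and is flavour-universal. Then $R=\varepsilon=0$, and the hypotheses reduce to $\rho_{\rm lo}<2$. In this case the caps need not be guessed.

**Theorem 2** (one loop). *Let each $r_i(t)$ be a prescribed multiple of the identity, and put $r_a=\sum_iN_{ia}r_i$.*

*(a) The BVP has at most one solution with $\rho_{\rm lo}<2$, however large the high-scale couplings are.*

*(b) Starting from $\bar x_a(t_\sigma)=|Y_a^{\rm BC}|^2$, with $c_a=\bar x_a$ on the active range, integrate first down and then up*

$$\frac{\bar x_a'}{\bar x_a}=2r_a+2c_a\sum_i\frac{\nu_{ia}^2}{n_i}\quad(a\in{\rm hi}),\qquad \frac{\bar x_a'}{\bar x_a}=2r_a+\sum_bA_{ab}c_b\quad(a\in{\rm lo}).\tag{7}$$

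*If these caps are finite and give $\rho_{\rm lo}<2$, the BVP has exactly one solution, and the solver converges to it.*

For the NMSSM, write the singlet terms as $\lambda SH_uH_d+\frac13\kappa S^3$ and use the GUT normalization of $g_1$.

**Theorem 3** (two-loop NMSSM). *Let $T\le T_0=3.2\pi^2\approx31.6$ and $\tau=t/T_0$. Prescribe $\lambda$ and $\kappa$ at $t=T$. At $t=0$, prescribe complex $3\times3$ matrices $Y_u,Y_d,Y_e$ and gauge couplings with $(g_1^2,g_2^2,g_3^2)\le(0.22,0.42,1.15)$. Take the caps*

$$\mathrm{Tr}\,Y_u^\dagger Y_u\le0.8-0.4\tau,\qquad \mathrm{Tr}\,Y_d^\dagger Y_d,\ \mathrm{Tr}\,Y_e^\dagger Y_e\le0.02,\qquad|\lambda|\le0.5,\qquad|\kappa|\le0.3.$$

*Then Theorem 1 applies to the complete two-loop gauge and Yukawa RGEs, with $q<0.41$ and $K\varepsilon<0.91$.*

These bounds accommodate the low-scale couplings of the $\tan\beta=10$ example in [2], which has $y_t=0.86$, $y_b=0.13$ and $y_\tau=0.10$ at $0.87$ TeV.

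The solver is validated by proving these statements. The basic estimate compares two runs of (5) in the same sector, with inputs $(p,r)$ and $(\tilde p,\tilde r)$. Drop the index $\sigma$ and write $\tilde VV^{-1}=ke^\zeta$, with $k$ unitary and $\zeta$ Hermitian. For any matrix $f$ put $\delta f=k^\dagger\tilde fk-f$. On species with one flavour, $k=1$ and $\delta$ is the ordinary difference. Then $\tilde Y_a=ke^\xi Y_a$ with $\xi=\delta p+\zeta$. With $\Omega=k^\dagger k'$ and $F=m+r$, equation (5) gives

$$\Omega e^\zeta+(e^\zeta)'=(F+\delta F)e^\zeta-e^\zeta F.\tag{8}$$

The first step is convexity. Let $y_a(s)$ be the capped version of $e^{s\xi}Y_a$. For Hermitian $\chi$,

$$\frac d{ds}\langle\chi,\mu(y_a(s))\rangle=2\,{\rm Re}\,\langle\chi\cdot y_a,\Pi\,\xi\cdot y_a\rangle,$$

where $\Pi$ is the identity below the cap and the projector orthogonal to $y_a$ above it. Integrate over $0\le s\le1$ and use $\mu(kY)=k\mu(Y)k^\dagger$. This gives $\delta m=\mathcal S\xi$, with $\mathcal S$ symmetric and, by (2),

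$$0\le\langle\chi,\mathcal S\chi\rangle\le2\sum_{a\in\sigma}c_a\Big(\sum_i\nu_{ia}|\chi_i|\Big)^2.$$

Put $D=\int\langle\xi,\delta m\rangle\,dt\ge0$. The Cauchy–Schwarz inequality gives $\big(\int\langle\chi,\delta m\rangle\big)^2\le D\int\langle\chi,\mathcal S\chi\rangle$. Choose first $\chi_i=(\int|\delta m_i|)\,\delta m_i/|\delta m_i|$, and then $\chi=\delta m^{\rm sh}/\ell$. The results are

$$\|\delta m\|^2\le\rho D,\qquad\int\frac{|\delta m^{\rm sh}|^2}{\ell}\,dt\le D.\tag{9}$$

The second step bounds the part of $D$ that is due to $\zeta$. Multiply block $i$ of (8) by $\zeta_ie^{-\zeta_i}$ and take the real part of the trace. This gives $\frac12(|\zeta_i|^2)'=\langle\zeta_i,\delta m_i+\delta r_i\rangle$. Let $\alpha_i$ and $\beta_i$ be the components of $\delta m_i$ and $\delta r_i$ along $\zeta_i$, set to zero where $\zeta_i=0$. Then $|\zeta_i(t)|=\int_{t_\sigma}^t(\alpha_i+\beta_i)$, and so

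$$\int_0^T\langle\zeta_i,\delta m_i\rangle\,dt=\pm\frac12\Big(\int_0^T\alpha_i\Big)^2+\int_0^T\alpha_i(t)\int_{t_\sigma}^t\beta_i .$$

The sign is plus for the low sector and minus for the high one. Summing over $i$, we find that $\int\langle\zeta,\delta m\rangle$ is at most $\|\delta m\|\|\delta r\|$ in the high sector. In the low sector there is an additional $\frac12\|\delta m\|^2$. This sign is the reason why large high-scale couplings do no harm.

The third step controls the flavour rotation $k$. The anti-Hermitian part of (8) is $\{\Omega,e^\zeta\}=[2F+\delta F,e^\zeta]$. In an eigenbasis of $\zeta$ it reads

$$\Omega_{jl}=(2F+\delta F)_{jl}\tanh\tfrac12(\zeta_{ll}-\zeta_{jj}).$$

Since $|[f,\chi]|\le{\rm osc}(f)|\chi|$ for Hermitian $f$, it follows that $|\Omega_i|\le\frac12({\rm osc}\,F_i+{\rm osc}\,\tilde F_i)|\zeta_i|$. Now $\int{\rm osc}\,F_i\le G$ and $|\zeta_i|\le\int|\delta F_i|$, so $\int|\Omega_i|\le G\int|\delta F_i|$. The same commutator bound gives $|k_i^\dagger\tilde r_ik_i-\tilde r_i|\le{\rm osc}(\tilde r_i)\int|\Omega_i|$. With $\Delta=\|\tilde r-r\|$ we obtain $\|\delta r\|\le\Delta+RG\|\delta m+\delta r\|$, and hence

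$$\|\delta r\|\le(1+\eta)\Delta+\eta\|\delta m\|.\tag{10}$$

Since $\delta p=\xi-\zeta$, the three steps combine into

$$\int_0^T\langle\delta p_\sigma,\delta m_\sigma^{\rm sh}\rangle\,dt\ \ge\ \theta_\sigma D_\sigma-(1+\eta)\Delta\|\delta m_\sigma\|.\tag{11}$$

They also bound the change in the couplings. Join $Y_a$ to $\tilde Y_a$ first by $e^{s\xi}$ and then along the path $k(t)$. The capping map has a derivative of norm at most $\sqrt{c_a}/|Y_a|$, so (2) gives

$$|\tilde y_a-y_a|\le|\nu_a|\sqrt{c_a}\,\big(|\delta p_\sigma|+(1+G)\|\delta m_\sigma+\delta r\|\big).\tag{12}$$

*Proof of Theorem 1.* Use the Hilbert norm $\mathcal N(p)^2=\sum_\sigma\theta_\sigma^{-1}\int|p_\sigma|^2\ell\,dt$, and compare two sweeps with the same $r$. The difference of the right-hand sides of (6) has squared norm

$$\mathcal N(\delta p)^2-4\sum_\sigma\int\Big(\langle\delta p_\sigma,\delta m_\sigma^{\rm sh}\rangle-\theta_\sigma\frac{|\delta m_\sigma^{\rm sh}|^2}{\ell}\Big)dt\ \le\ \mathcal N(\delta p)^2,$$

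by (9) and (11) with $\Delta=0$. On the left-hand side, the cross terms add up to $-4\int\langle\delta P_{\rm lo},\delta P_{\rm hi}\rangle'\,dt$. This vanishes because one factor is zero at each end. What remains is

$$\mathcal N(\delta P)^2+4\theta_{\rm lo}\theta_{\rm hi}\,\mathcal N(\delta P'/\ell)^2\ \ge\ q^{-2}\mathcal N(\delta P)^2.$$

The last step is Wirtinger's inequality, whose constant is $(\pi/2\Lambda)^2$ for a function vanishing at one end of an interval of length $\Lambda$. The same bound shows that the homogeneous version of (6) has only the zero solution, so (6) is uniquely solvable.

The inner loop is thus a contraction. By (6) and (9)–(12), the capped couplings converge uniformly with it. Its fixed point is characterized by $p_\sigma'=m_{\bar\sigma}^{\rm sh}$ and $p_\sigma(t_\sigma)=0$. This is exactly the BVP with $\gamma=m_{\rm lo}+m_{\rm hi}+r$.

Next compare the fixed points for $r$ and $\tilde r$. The left-hand sides of (11) add up to $\int\langle\delta p_{\rm lo},\delta p_{\rm hi}\rangle'\,dt=0$. With $M=\sum_\sigma\|\delta m_\sigma\|$ this gives

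$$\sum_\sigma\theta_\sigma D_\sigma\le(1+\eta)\Delta M.\tag{13}$$

By (9) and Cauchy–Schwarz, $M^2\le(\sum\rho_\sigma/\theta_\sigma)(\sum\theta_\sigma D_\sigma)$. Hence $M\le(1+\eta)\Delta\sum\rho_\sigma/\theta_\sigma$. Since $|\delta p_\sigma|\le\|\delta m_{\bar\sigma}\|$, (10) bounds the bracket in (12) by $(1+G)(1+\eta)(M+\Delta)\le K\Delta$.

The outer map therefore has Lipschitz constant $K\varepsilon$ on the complete set of admissible $r$, and it has a unique fixed point. A trajectory that respects the caps solves the capped problem if and only if it solves (1). This proves the last two assertions. ∎

*Proof of Theorem 2.* (a) Apply the same argument to two solutions, without capping. The function $|e^{s\xi}Y_a|^2$ is a positive combination of exponentials in $s$, so its mean over $[0,1]$ is at most $\frac12(|Y_a|^2+|\tilde Y_a|^2)$. This quantity replaces $c_a$ in the bound on $\mathcal S$. The largest eigenvalue is a convex function of a symmetric matrix, so the resulting $\rho_{\rm lo}$ is below 2. Here $\delta r=0$, and (13) forces $D_\sigma=0$. Then $\delta m$, $\delta p$, $\zeta$ and $\Omega$ all vanish, and the two solutions coincide.

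(b) For $x_a=|Y_a|^2$ one has $x_a'=2\langle\mu(Y_a),\gamma\rangle$. Using $\mu\ge0$, $\mathrm{Tr}\,\mu_i(Y_a)=N_{ia}x_a$ and (2),

$$2|y_a|^2\sum_i\frac{\nu_{ia}^2}{n_i}\ \le\ \frac{x_a'}{x_a}-2r_a\ \le\ \sum_bA_{ab}|y_b|^2.$$

This holds for the capped problem. It also holds for the original one, with $y_a=Y_a$ on the active range and zero elsewhere. If a high-scale $x_a$ exceeded $\bar x_a$ somewhere, the lower bound would make $x_a/\bar x_a$ non-decreasing from there to $T$, contradicting the BC. For the low sector, the upper bound and the comparison theorem for systems with $A_{ab}\ge0$ then give $x_a\le\bar x_a$. Every solution of either problem thus respects the caps, and Theorem 1 applies. ∎

*Proof of Theorem 3.* Let $\Gamma_i=2\sum_kC_k(i)g_k^2/16\pi^2$, where $C_k(i)$ are the quadratic Casimirs. The two-loop remainder of a generic model is [13]

$$r_i=-\Gamma_i+\Gamma_i^2+\frac{2\sum_kb_kC_k(i)g_k^4}{(16\pi^2)^2}+\sum_a\Gamma_{ia}\,\mu_i(y_a)-J_i,\qquad \Gamma_{ia}=\sum_jN_{ja}\Gamma_j-2\Gamma_i .$$

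Here $b_k$ are the one-loop gauge coefficients. The matrix $J\ge0$ is $\sum_a\mu(y_a)$ with $\sum_b\mu(y_b)$ inserted on each of the two contracted indices in turn. Vary $y$ along a straight segment, with $|\delta y_a|\le z|\nu_a|\sqrt{c_a}$, and apply (2) to each factor. At fixed gauge couplings this gives $|\delta r_i|\le ze_i$, where

$$e_i=\sum_a2\nu_{ia}c_a\Big[|\nu_a||\Gamma_{ia}|+\sum_b(|\nu_a|+|\nu_b|)\Big(\nu_a\cdot\nu_b-\frac{N_{ib}}{d_i}\Big)c_b\Big].\tag{14}$$

For the NMSSM terms $a=(u,d,e,\lambda,\kappa)$,

$$|\nu_a|=(1,1,\sqrt2,\sqrt2,3),\qquad16\pi^2c_a=(4.8-2.4\tau,\ 0.12,\ 0.04,\ 0.5,\ 0.06).$$

Let $h=(\mathrm{Tr}\,Y_u^\dagger Y_u,\mathrm{Tr}\,Y_d^\dagger Y_d,\mathrm{Tr}\,Y_e^\dagger Y_e,|\lambda|^2)$ and $b=(6.6,1,-3)$. The gauge RGEs are [14]

$$\frac{dg_k^{-2}}{d\tau}=-0.4\Big[b_k+\frac{(Bg^2-Eh)_k}{16\pi^2}\Big],\quad B=\begin{pmatrix}7.96&5.4&17.6\\1.8&25&24\\2.2&9&14\end{pmatrix},\quad E=\begin{pmatrix}5.2&2.8&3.6&1.2\\6&6&2&2\\4&4&0&0\end{pmatrix}.$$

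As long as $g_{1,2}^2\le0.55$ and $g_3^2\le1.15$, the three slopes are at least $-2.72$, $-0.51$ and $1.14$. These bounds on the couplings therefore persist up to $\tau=1$, and in fact $g_3^2\le1.15-0.65\tau$. The integrands in (14) are then bounded by quadratic polynomials in $\tau$. Integration over $0\le\tau\le1$ gives the following bounds, in units of $0.2/16\pi^2$:

| $i$ | $Q$ | $U^c$ | $D^c$ | $L$ | $E^c$ | $H_u$ | $H_d$ | $S$ |
|---|---|---|---|---|---|---|---|---|
| $\int e_i\,dt$ | 21.5 | 30.3 | 0.6 | 0.2 | 0.3 | 45.6 | 6.2 | 11.2 |

The Euclidean norm of this row is below $60.3$, which contributes less than $0.077$ to $\varepsilon$.

It remains to vary the gauge couplings. Each $h_a$ changes by at most $2|\nu_a|z$ times its cap. Thus $|(E\,\delta h)_k|\le11.4z$ and $(Bg^4)_k\le40$, and for $k=3$ these improve to $6.6z$ and $22$. Grönwall's inequality gives $|\delta g_k^{-2}|\le0.031\tau z$. Reinserting this gives $|\delta g_3^{-2}|\le0.018\tau z$. Hence $\int|\delta g_k^2|\,d\tau<0.005z$ for every $k$, and

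$$\|\delta\Gamma\|\le0.2\times0.005z\,\Big[\sum_in_id_i\Big(2\sum_kC_k(i)\Big)^2\Big]^{1/2}<0.0228z.$$

The pure gauge two-loop terms multiply this bound by less than $1.1$, since $2\Gamma_i$ and $2|b_k|g_k^2/16\pi^2$ are each below $0.05$. The terms with $\Gamma_{ia}$ add less than $0.0004z$, since $\sum_a|\nu_a|c_a<0.038$ and $\int|\delta\Gamma_{ia}|\,dt<0.01z$. Altogether $\varepsilon<0.103$.

The flavour-dependent terms of $r_i$ are semidefinite, and each enters (14) with a factor of at least 2. So ${\rm osc}\,r_i\le e_i/(2\sqrt{d_i})$, and one may take $R=0.012$. Then $G\le0.252$ and $\eta<0.0031$. The row sums of $A_{ab}\int c_b$ give $\rho_{\rm lo}\le1.448$, and the trace gives $\rho_{\rm hi}\le0.616$. Therefore $\theta_{\rm lo}>0.271$, $\theta_{\rm hi}>0.998$ and $K<8.8$, so that $K\varepsilon<0.91$. The shared species are $H_u$ and $H_d$, and $\ell=c_u$ is allowed. This gives $\Lambda\le0.72$ and $q<0.41$. ∎

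Some bound on $\rho_{\rm lo}$ is necessary in Theorem 2(a), although the value 2 is not claimed to be optimal. Take three terms $S\Phi X$, $SS'Z$ and $S'\Phi X'$, with only the first in the low sector. Let $\Phi$ be a $\mathbf5$ of a global $SU(5)$, let $X$ and $X'$ be $\bar{\mathbf5}$'s, and let the other fields be singlets. The rows of $A/2$ are $(\frac75,1,\frac15)$, $(1,3,1)$ and $(\frac15,1,\frac75)$.

Run $u'=A\,{\rm diag}(w)\,u$ down from $u(T)=(1,0,0)$. A stage with only $w_1,w_2$ large brings $u$ close to $(0,0,\frac18)$. A following stage with only $w_3$ large brings $u_1$ close to $-\frac1{56}$. Hence $u_1(0)<0$ for some smooth positive $w$, and after scaling $w$ down we can arrange $u_1(0)=0$. Put $x_a=w_au_a/(e^{u_a}-1)$ and $\tilde x_a=x_ae^{u_a}$, and choose $r$ on $X,Z,X'$ so that $x$ solves (1). Since $\tilde x_a-x_a=w_au_a$, the trajectory $\tilde x$ is a second solution with the same BCs. The Jacobian of this flow has real eigenvalues. For scale-dependent $r$, the complex eigenvalues observed in [7] are thus not necessary for non-uniqueness.

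The speed of the solver can be read off from $q$. A sweep costs one integration per sector and one quadrature. Taking for $\ell$ the sum of the traces of the two matrices it has to dominate gives $\Lambda\le n_{\rm sh}(\rho_{\rm lo}+\rho_{\rm hi})$, with $n_{\rm sh}$ the number of shared species. At one loop the number of sweeps per digit is therefore bounded in terms of these three quantities alone, whatever the number of flavours, couplings or thresholds.

The two-scale iteration has no such bound. Consider the singlet sector of the E$_6$SSM at one loop and without gauge terms,

$$W=\lambda S\sum_{j=1}^3H_{uj}H_{dj}+\kappa S\sum_{j=1}^3D_j\bar D_j,$$

with $\lambda$ given at the low scale and $\kappa$ at the high scale. For $(x,v)=(\lambda^2,\kappa^2)/16\pi^2$ the RGEs are $x'=x(16x+18v)$ and $v'=v(12x+22v)$. They have the solution $x=v=x_0/(1-34x_0t)$. Choose $34x_0T=8/9$, for example $\lambda(0)=0.37$, $\kappa(T)=1.11$ and $T\approx30.2$. Perturbations of $(\ln x,\ln v)$ are carried from $0$ to $T$ by

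$$U=\exp\Big[\frac{\ln9}{34}\begin{pmatrix}16&18\\12&22\end{pmatrix}\Big].$$

One cycle of running up, resetting $\kappa$, running down and resetting $\lambda$ multiplies the error in $\ln v(0)$ by

$$-\frac{U_{12}U_{21}}{\det U}=-\frac{24}{25}\sinh^2\Big(\frac{15\ln9}{34}\Big)\approx-1.22.$$

The solution therefore repels the iteration of [1], at couplings of order one.

Now apply Theorem 2(b), treating the Higgs pairs as separate species and $D,\bar D$ as species with three flavours. The caps obey $\bar v'=22\bar v^2$ and $\bar x'=\bar x(16\bar x+18\bar v)$. With $\omega=1+22v(T)T=105/17$, the quantity $\rho_{\rm lo}=16\int\bar x\,dt$ satisfies

$$1-e^{-\rho_{\rm lo}}=88x_0T\,\frac{\omega-\omega^{9/11}}{\omega-1}<0.774,$$

so $\rho_{\rm lo}<1.49$. The solution is thus the only one. With $\ell=12\bar x+18\bar v$ one finds $\Lambda=\frac34\rho_{\rm lo}+\frac9{11}\ln\omega<2.61$. The new solver reaches the solution from every initial guess, with $q<0.86$.

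The results above concern the gauge and Yukawa couplings, with the scales and boundary values held fixed. These couplings are the input from which the semi-analytic method [2] builds the soft parameters. The feedback of the sparticle spectrum on the BCs through threshold corrections has not been bounded here. The multiple CMSSM solutions of [4–6], which involve that feedback, are therefore not excluded. The solver has not been implemented, and the rates quoted are analytic bounds for exact integration.
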